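# Rigidity of Kač–Moody extensions in supergravity and the issue of N=2 special geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four-dimensional supergravities with $N\ge3$, reduced to $D=2$, have an affine Kač–Moody symmetry generated by the Ehlers and Matzner–Misner algebras. Fré, Gargiulo, Rulik and Trigiante proposed that this mechanism extends to $N=2$ theories with an arbitrary special Kähler manifold. We determine its exact range of validity. For any ungauged theory of gravity, scalars and abelian vectors, the affine extension exists if and only if the factor of the $D=3$ target that contains gravity is a symmetric space. In the non-symmetric case we classify all matrix linear systems that depend analytically on the coordinates, the fields and their first derivatives. They are all two-step nilpotent, so the tower of dual potentials stops at the second level. We also classify the associated non-local symmetries. They form a finite-dimensional space, labelled by an abelian ideal of the isometry algebra. When there are only the manifest isometries, the Matzner–Misner generator is the only non-local symmetry. No homogeneity is assumed, and no ansatz is made for the Lie algebra or the spectral parameter.

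## 1 Introduction

Geroch found that the vacuum Einstein equations with two commuting Killing vectors have infinitely many symmetries [1]. Kinnersley and Chitre realized them on an infinite tower of dual potentials [2], whose generating function obeys a linear system [3]. The symmetry algebra was then recognized as an affine Kač–Moody algebra [4,5]. The construction works whenever the reduction to $D=3$ gives a $\sigma$-model on a symmetric space [5,6,7], and this includes all supergravities with $N\ge3$.

Fré, Gargiulo, Rulik and Trigiante [8], extending an argument of Nicolai [7], traced the affine extension of these theories to the coexistence of two reduction schemes, those of Ehlers and of Matzner–Misner. Both schemes exist for any scalar manifold. The authors of [8] therefore proposed that every $N=2$ theory, with quaternionic target $\mathcal Q$ in $D=3$, has an affine extension $\mathcal Q^\wedge$ in $D=2$. Deciding this requires a converse of the classical construction.

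The known results in that direction concern particular ansätze or models. Eichenherr and Forger showed that the standard dual symmetry of a homogeneous $\sigma$-model without dilaton requires a symmetric target [9]. Gal'tsov, García and Kechkin computed the isometries of Einstein–Maxwell–dilaton theory, and inferred a loss of integrability from the absence of the Ehlers–Harrison generators [10]. Neither argument excludes a linear system of another kind. Such systems do occur in nearby problems. Without dilaton the squashed three-sphere is integrable [11]. There are also integrable dilaton gravities with deformed targets, whose couplings vary over the two-dimensional spacetime [12,13,14].

In this paper we prove the converse for the models that come from dimensional reduction, and we compute what survives of the Geroch algebra when the target is not symmetric. To our knowledge neither result was known. We follow the prolongation method of Wahlquist and Estabrook [15]. For $\sigma$-models without dilaton, determining equations of this type were written by Mohammedi [16]. With the dilaton, they can be solved completely.

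Section 2 states the results. Section 3 contains the geometric part of the proof, and sections 4 and 5 the field-theoretic part. Section 6 treats the various supergravities.

## 2 The Ehlers σ-model and its linear systems

Consider $D=4$ gravity coupled to $n$ abelian vectors and to scalars with metric $h$, with no potential. The couplings are real analytic and the kinetic terms have the physical sign. Ehlers reduction along a spacelike Killing vector gives a $\sigma$-model with metric [6,8,17]

$$
ds^2=h+\frac{d\Delta^2+\theta^2}{\Delta^2}+\frac2\Delta\,d\varpi^T\mathcal H\,d\varpi,\qquad \theta=d\zeta+\varpi^T\Omega\,d\varpi. \tag{2.1}
$$

Here $\Omega$ is the standard $2n\times2n$ symplectic matrix. The positive symmetric matrix $\mathcal H$ depends on the $D=4$ scalars and obeys $\mathcal H\Omega\mathcal H=\Omega$.

The reduction to $D=2$ adds a harmonic dilaton $\rho$. On the generic branch, where its gradient is not null, we choose null coordinates with $\rho=u+v$ and put $\tilde\rho=u-v$. For a target $(M,g)$, with $p=\partial_u\phi$ and $q=\partial_v\phi$, the field equations are

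$$
\nabla_vp=\nabla_uq=-\frac{p+q}{2\rho}. \tag{2.2}
$$

The conformal factor is obtained from the closed form $d\sigma=\rho\,(|p|^2du+|q|^2dv)$.

Equation (2.2) splits according to the de Rham decomposition of $M$, so we take $M$ irreducible, of dimension at least two. All statements are local: $M$ is a small ball with an analytic Riemannian metric, and $(u,v)$ ranges over a small rectangle. By analyticity every open subset of $M$ is irreducible. It therefore has no nontrivial parallel distribution or vector field, and its parallel symmetric 2-tensors are multiples of $g$ [18]. We identify vectors with one-forms.

### 2.1 Linear systems and hidden symmetries

A **linear system** is an equation

$$
d\Psi=\Psi\mathcal A,\qquad \mathcal A=U\,du+V\,dv, \tag{2.3}
$$

where $\mathcal A$ is flat on every solution of (2.2). The functions $U,V$ take values in an arbitrary finite-dimensional matrix Lie algebra $\mathfrak a$. They are analytic in $(u,v,\phi,p,q)$ near $p=q=0$. Gauge transformations depend on $(u,v,\phi)$. A spectral parameter, if present, is given any fixed value.

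An **internal symmetry** is a variation

$$
\delta\phi=\Psi\,\Xi(u,v,\phi) \tag{2.4}
$$

that solves the linearization of (2.2) for all solutions $\phi$ and all row vectors $\Psi$ obeying (2.3). Here $\Xi$ is a column of vector fields on $M$.

These definitions include any tower of potentials in which the differential of each potential is polynomial in the previous ones, with coefficients as above. Indeed, give each potential a weight larger than that of its differential. The monomials of bounded weight then obey a system (2.3), and every variation polynomial in the potentials has the form (2.4).

For symmetric $M$ the affine algebra acts on $\phi$ through an infinite-dimensional space of such variations [2,5,7]. This is what we mean by an **affine extension**.

### 2.2 Statement of the results

Let $\mathbb U$ be the algebra of Killing fields of $M$, with basis $k_A$. Let $\mathbb U_1\subset\mathbb U$ consist of the $\xi$ such that

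$$
\nabla_a\xi_b=t^{AB}(\xi)\,k_{Aa}k_{Bb},\qquad\text{equivalently}\qquad d\xi=t^{AB}(\xi)\,k_A\wedge k_B, \tag{2.5}
$$

for a constant antisymmetric matrix $t(\xi)$. We shall see that $t(\xi)$ is unique. Choose a basis $\xi_r$ of $\mathbb U_1$ and write $t_r=t(\xi_r)$. With $*du=du$ and $*dv=-dv$, define the pulled-back currents

$$
J_A=\rho*k_A=d\chi_A,\qquad I_r=\rho\tilde\rho*\xi_r+\tfrac12\rho^2\xi_r. \tag{2.6}
$$

The $J_A$ are the closed Noether currents. Direct differentiation gives

$$
dI_r=\rho^2\langle\nabla_p\xi_r,q\rangle\,du\wedge dv=-\tfrac12t_r^{AB}J_A\wedge J_B. \tag{2.7}
$$

Hence there are second-level potentials, $d\psi_r=I_r+\frac12t_r^{AB}\chi_AJ_B$.

**Theorem.** *Let $M$ be irreducible and not locally symmetric, and suppose that every homothetic vector field on $M$ is Killing. Then:*

1. *$\mathbb U_1$ is an abelian ideal of $\mathbb U$.*

2. *Every linear system is gauge equivalent to*
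$$
\mathcal A=J_A\,e^A+I_r\,f^r+d\sigma\,c,\qquad [e^A,e^B]=t_r^{AB}f^r, \tag{2.8}
$$
*where $e^A,f^r,c$ are constant and all their other brackets vanish. Conversely, (2.8) is flat.*

3. *The internal symmetries are exactly the variations*
$$
\delta\phi=\alpha+\tilde\rho\,\xi+t^{AB}(\xi)\,\chi_A\,k_B,\qquad \alpha\in\mathbb U,\quad\xi\in\mathbb U_1. \tag{2.9}
$$

*In particular there is no affine extension.*

Flatness of (2.8) follows from (2.7). Section 6 shows that the hypothesis on homotheties always holds for the gravitational factor of (2.1).

## 3 Structure of the duality algebra of a non-symmetric target

We use $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. For a Killing field $\alpha$, let $N_\alpha$ be the skew endomorphism $x\mapsto\nabla_x\alpha$. The field is determined by $(\alpha,N_\alpha)$ at one point, and [18]

$$
\nabla_xN_\alpha=R(x,\alpha),\qquad[\alpha,\beta]=N_\beta\alpha-N_\alpha\beta,\qquad N_{[\alpha,\beta]}=R(\alpha,\beta)-[N_\alpha,N_\beta]. \tag{3.1}
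$$

**Lemma 1.** *Let $\xi\in\mathbb U$ satisfy $\nabla_a\xi_b=t^{AB}k_{Aa}k_{Bb}$ with $t$ constant. Then $\xi\in\mathbb U_1$. Suppose moreover that $t$ is antisymmetric, or that $t^{AB}k_A\wedge dk_B=0$. Then, for any tangent vector $y$, the Killing field*

$$
\tau_y\xi=t^{AB}\langle k_A,y\rangle\,k_B
$$

*has value $\nabla_y\xi$ and derivative $R(y,\xi)$ at the base point of $y$. There is only one such $t$, namely $t(\xi)$.*

*Proof.* The antisymmetric part of $t$ also represents $\nabla\xi$, so $\xi\in\mathbb U_1$. Put $s_{cab}=t^{AB}k_{Ac}\nabla_ak_{Bb}$, and define $s'$ likewise with $t$ transposed. Both tensors are skew in their last two indices, and

$$
\nabla_c\nabla_a\xi_b=s'_{bca}+s_{acb}.
$$

The totally skew part of the left side vanishes, so $s_{[cab]}=s'_{[cab]}$. Under either hypothesis both are zero. Since the left side is skew in $a,b$, the tensor $s+s'$ is totally skew, and hence zero. Thus

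$$
\nabla_c\nabla_a\xi_b=-s_{bca}-s_{abc}=s_{cab},
$$

which is the statement about the derivative. Every $\tau_y\xi$ is therefore fixed by $\xi$. The functionals $\alpha\mapsto\langle\alpha,y\rangle$ span $\mathbb U^*$, so $t$ is fixed too. ∎

**Lemma 2.** *For $\xi,\eta\in\mathbb U_1$ and all tangent vectors $x,y$,*

$$
(\nabla_xR)(x,\xi)=0,\qquad\tau_y[\xi,\eta]=[\tau_y\xi,\eta]+[\xi,\tau_y\eta]. \tag{3.2}
$$

*Proof.* Along a geodesic with tangent $x$, the numbers $\langle k_A,x\rangle$ are constant. So $\alpha=\tau_x\xi$ is one fixed Killing field, with $\alpha=\nabla_x\xi$ and $N_\alpha=R(x,\xi)$ along the geodesic. Differentiating the last equation and using (3.1) gives the first identity.

Its polarization is $(\nabla_aR)(b,\xi)=-(\nabla_bR)(a,\xi)$, and the same holds for $\eta$. The three terms of the Bianchi identity for $(y,\xi,\eta)$ are then equal, so $(\nabla_yR)(\xi,\eta)=0$.

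The Lie derivative of (2.5) shows that $\mathbb U_1$ is an ideal. By Lemma 1, the pair $(\tau_y\xi,N_{\tau_y\xi})$ at the base point is the covariant derivative of $(\xi,N_\xi)$ along $y$. Differentiate the two bracket formulae in (3.1) along $y$. The only term that could violate the second identity in (3.2) is $(\nabla_yR)(\xi,\eta)$, which vanishes. ∎

We now introduce a filtration, modelled on the one used for transitive Lie algebras [19]:

$$
\mathbb U_0=\mathbb U,\qquad\mathbb U_{k+1}=\{\xi\in\mathbb U_1:\ \tau_y\xi\in\mathbb U_k\ \text{for all }y\}.
$$

The condition says that $t(\xi)\in\mathbb U\otimes\mathbb U_k$. Since $t$ is equivariant, the $\mathbb U_k$ form a decreasing chain of ideals. Induction on $k$ with (3.2) gives

$$
[\mathbb U_1,\mathbb U_k]\subset\mathbb U_{k+1}. \tag{3.3}
$$

**Proposition 3.** *If $M$ is irreducible and not locally symmetric, then $\mathbb U_2=0$.*

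*Proof.* The chain stabilizes at an ideal $\mathbb U_\infty$ preserved by every $\tau_y$. On the open set where its values have maximal rank, they span a parallel distribution. If $\mathbb U_\infty\ne0$, this is the whole tangent bundle, and (3.2) gives $(\nabla_xR)(\cdot,x)x=0$ for all $x$. This condition is equivalent to $\nabla R=0$ [20]. Hence $\mathbb U_\infty=0$.

Suppose $\mathbb U_2\neq0$, and take $\xi\ne0$ in the last nonzero term of the chain. By (3.3) it commutes with $\mathbb U_1$, which contains every $\tau_y\xi$.

At each point, the gradient of $|\xi|^2$ is $-2\nabla_\xi\xi$, the value of $-2\tau_\xi\xi$. That Killing field commutes with $\xi$ and so preserves $|\xi|^2$. The gradient is therefore zero. The vanishing of the Hessian and of the commutator now give

$$
0=\tfrac12\nabla^2_{y,y}|\xi|^2=|\nabla_y\xi|^2-\langle R(y,\xi)\xi,y\rangle,
$$

$$
0=\langle[\xi,\tau_y\xi],y\rangle=|\nabla_y\xi|^2+\langle R(y,\xi)\xi,y\rangle.
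$$

Thus $\xi$ is parallel, contradicting irreducibility. ∎

Part 1 of the Theorem follows from (3.3) and Proposition 3.

## 4 The general linear system

### 4.1 The determining equations

The derivatives $\nabla_up$ and $\nabla_vq$ are unconstrained by (2.2). Flatness therefore forces $U$ to be independent of $q$ and $V$ of $p$. What remains is

$$
\partial_uV+\nabla_pV-\partial_vU-\nabla_qU+\frac{(p+q)^a}{2\rho}\left(\frac{\partial U}{\partial p^a}-\frac{\partial V}{\partial q^a}\right)+[U,V]=0. \tag{4.1}
$$

Here $\partial_u,\partial_v$ act on the explicit dependence only, and $\nabla$ acts on the Taylor coefficients in $p$ and $q$, which are tensors on $M$.

Expand $U=\sum U_k$ and $V=\sum V_k$ in homogeneous polynomials, and sort (4.1) by bidegree in $(p,q)$. Bidegree $(0,0)$ says that $U_0du+V_0dv$ is flat, so we gauge it away. Write

$$
U_1=L^+_ap^a,\qquad V_1=L^-_aq^a,\qquad L^\pm=A\pm B,\qquad B=\rho\,\Phi.
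$$

Let $D$ and $D^\pm$ be the Levi-Civita connection twisted by $A$ and $L^\pm$. Let $F$ be the curvature of $A$ on $M$. Bidegrees $(1,0)$, $(0,1)$ and $(1,1)$ give

$$
\partial_vL^+=\Phi,\qquad\partial_uL^-=-\Phi, \tag{4.2}
$$

$$
\nabla_aL^-_b-\nabla_bL^+_a+[L^+_a,L^-_b]+\frac1{2\rho}\left(\frac{\partial^2U_2}{\partial p^a\partial p^b}-\frac{\partial^2V_2}{\partial q^a\partial q^b}\right)=0. \tag{4.3}
$$

The first three terms of (4.3) equal $F_{ab}-[B_a,B_b]-D_aB_b-D_bB_a$. In particular

$$
F_{ab}=[B_a,B_b]. \tag{4.4}
$$

By (4.2), $\Phi$ solves the Euler–Poisson–Darboux equation

$$
\mathcal E\Phi\equiv(2\rho\,\partial_u\partial_v+\partial_u+\partial_v)\Phi=0. \tag{4.5}
$$

### 4.2 The dependence on the coordinates

Every solution of (4.5) generates a classical Laplace sequence $B^{(j)}$, $j\in\mathbb Z$, with $B^{(0)}=\rho\Phi$ and

$$
\begin{aligned}
2\rho\,\partial_uB^{(j)}&=(1+2j)B^{(j+1)}+(1-2j)B^{(j)},\\
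2\rho\,\partial_vB^{(j)}&=(1-2j)B^{(j-1)}+(1+2j)B^{(j)}.
\end{aligned}\tag{4.6}
$$

These relations are consistent. Raising and then lowering $j$, or the reverse, gives the same second-order equation for $B^{(j)}$, and for $j=0$ it is (4.5). The $B^{(j)}$ at a point determine the Taylor series of $\Phi$ there.

We abbreviate $X=B^{(1)}$ and $Y=B^{(-1)}$. Then (4.2) gives

$$
\rho\,\partial_uL^+=X,\quad\rho\,\partial_vL^-=-Y,\quad\partial_uA=\rho\,\partial_u\Phi,\quad\partial_vA=-\rho\,\partial_v\Phi. \tag{4.7}
$$

**Lemma 4.** *Let $Q(u,\phi)\in\mathfrak a$ be independent of $v$ and commute identically with all $B_a^{(-2)}(u,v,\phi)$. Then it commutes with $B_a(u',v',\phi)$ for all $u',v'$.*

*Proof.* Differentiation in $v$ shows that $Q$ commutes with $B^{(j)}_a$ for all $j\le-2$. Fix $\phi$, and let $N_k(u,v)\subset T^*_\phi M\otimes\mathfrak a$ be the span of the $B^{(j)}$ with $j\le-k$. By finite dimensionality, for some $k\geq2$ we have $N_k=N_{k+1}$, of constant rank, on a dense open set.

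By (4.6), $\partial_vN_k\subset N_k$ and $\partial_uN_{k+1}\subset N_k$. So $N_k$ is locally constant. Since $1+2j\ne0$, it contains every $B^{(j)}$, and by analyticity every value of $B$. The claim follows on a dense set, and then by continuity. ∎

To describe polynomial solutions, set

$$
\pi=\frac1{\sqrt{(1-2u\lambda)(1+2v\lambda)}}=\sum_{k\ge0}P_k(u,v)\lambda^k,\qquad z=\frac{1+2v\lambda}{1-2u\lambda}.
$$

Then $\pi$ solves (4.5), with Laplace sequence $\rho\pi z^j$. We have $P_0=1$, $P_1=\tilde\rho$ and $P_2=\frac32(u^2+v^2)-uv$. On the axis $\rho=0$, $P_k=\tilde\rho^{\,k}$.

Since $\mathcal E\rho^r=2r^2\rho^{r-1}$, a polynomial solution that vanishes on the axis is zero, as one sees from its lowest power of $\rho$. The $P_k$ therefore span the polynomial solutions. In particular, if $\Phi$ is a polynomial of degree $<m$, then $B^{(j)}$ is a polynomial in $j$ of degree $<m$.

**Lemma 5.** *Let $\Phi,\Phi'$ be vector-valued analytic solutions of (4.5), and let the dot be any bilinear map. Put $T(i,j)=B^{(i)}\cdot B'^{(j)}$. Suppose that $\Phi$ is a polynomial of degree $<m$ and that $T(1,-1)=T(0,0)=T(-1,1)$ identically. Then there are constants $h_n$ such that*

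$$
\Phi(u,v)\cdot\Phi'(u',v')=\sum_{k+l<m}h_{k+l}\,P_k(u,v)\,P_l(u',v'). \tag{4.8}
$$

*Proof.* With $\mu=i+\frac12$ and $\nu=j+\frac12$, put

$$
e(\mu,\nu)=\mu\nu\,[T(i+1,j)-T(i,j+1)].
$$

Call $\mu+\nu$ the level. Equation (4.6) gives

$$
\begin{aligned}
\mu\,e(\mu+1,\nu)+\nu\,e(\mu,\nu+1)&=(\rho\partial_u+\mu+\nu-1)\,e(\mu,\nu),\\
\mu\,e(\mu-1,\nu)+\nu\,e(\mu,\nu-1)&=(-\rho\partial_v+\mu+\nu+1)\,e(\mu,\nu).
\end{aligned}\tag{4.9}
$$

We show that $e$ vanishes.

*Level zero.* If $e(\mu,\nu)\equiv0$, the two relations together give $e(\mu+1,\nu-1)+e(\mu-1,\nu+1)=0$. By hypothesis $e(\pm\frac12,\mp\frac12)=0$. So $e$ vanishes at level zero.

*Negative levels.* Let $\mathcal R_0=0$. For $l\ge1$, let $\mathcal R_l$ be the $l$-dimensional space of functions of $\nu$ spanned by $1$ and $(\nu+k)^{-1}$, $1\le k<l$. We claim that each component of $e(-l-\nu,\nu)$ lies in $\mathcal R_l$.

Assume this for $l$. By (4.9), the function $f(\nu)=e(-l-1-\nu,\nu)$ is sent into $\mathcal R_l$ by the operator

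$$
f\mapsto\nu f(\nu-1)-(\nu+l)f(\nu).
$$

On functions on $\mathbb Z+\frac12$ this operator has a one-dimensional kernel. It acts by

$$
1\mapsto-l,\qquad\frac1{\nu+k}\mapsto-\frac{k-1}{\nu+k-1}-\frac{l-k}{\nu+k},
$$

so it maps $\mathcal R_{l+1}$ into $\mathcal R_l$. Counting dimensions, $\mathcal R_{l+1}$ is the full preimage of $\mathcal R_l$. This proves the claim.

*Positive levels.* Suppose that $n>0$ is the lowest positive level with $e\not\equiv0$. The first relation (4.9) at level $n-1$ gives

$$
e(n-\nu,\nu)=\frac{\kappa(u,v)}{(\nu-1)\cdots(\nu-n+1)},\qquad\kappa\not\equiv0,
$$

where the denominator is $1$ if $n=1$. Since $e/\mu\nu$ is a polynomial in $\mu$ of degree $<m$,

$$
\sum_{k=0}^m(-1)^k\binom mk\frac{e(n-k-\nu,\nu)}{(n-k-\nu)\,\nu}=0.
$$

This is an identity between rational functions of $\nu$. The term $k=0$ has a pole at $\nu=n$. Every other term is zero or has poles only at $\nu\le0$. This is a contradiction.

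So $e$ vanishes at all levels $\ge0$, and by polynomiality in $\mu$ it vanishes everywhere. Hence $T(i,j)$ is a polynomial of degree $<m$ in $i+j$.

Finally, for $\sum_{k+l=n}P_k(u,v)P_l(u',v')$ the corresponding $T(i,j)$ is the coefficient of $\lambda^n$ in $\rho^2\pi^2z^{i+j}$. It has exact degree $n$ in $i+j$. We can therefore choose the $h_n$ so that all $T(i,j)$ agree at one point. The two sides of (4.8) then have the same Taylor series. ∎

### 4.3 Connections linear in the derivatives

In this subsection $U=U_1$ and $V=V_1$. The argument uses only the abstract Lie algebra $\mathfrak a$, and does not use the hypothesis on homotheties.

By (4.3), $D_aB_b$ is skew, and so are $D^\pm_aB_b$. The $u$- and $v$-derivatives of (4.3) are

$$
D^-_aX_b=D^+_aB_b,\qquad D^+_aY_b=D^-_aB_b. \tag{4.10}
$$

In terms of $W=X-B=2\rho^2\partial_u\Phi$ they read

$$
D^-_aW_b=2[B_a,B_b],\qquad D^-_a(B-Y)_b=2[B_a,Y_b]. \tag{4.11}
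$$

Apply $2\rho\partial_v$ to the first equation, using $2\rho\partial_vW=3W+B-Y$ and (4.7). After eliminating the covariant derivatives with (4.11), we obtain

$$
[Y_a,X_b]=[B_a,B_b]=[X_a,Y_b]. \tag{4.12}
$$

The second equality follows from the first by exchanging $a$ and $b$.

**Step 1: an auxiliary parallel tensor.** Define a symmetric tensor by $S_{xx}=[B_x,X_x]$, and write $\beta=\mathrm{ad}\,B_x$. Equations (4.6) and (4.12) give $\rho\,\partial_vS=2S$, so $S/\rho^2$ is independent of $v$.

Apply $D_x$ to $[X_x,Y_b]=\beta B_b$. Use (4.10) and the Jacobi identity in the form $[X_x,\beta Y_b]=\beta^2B_b-[S_{xx},Y_b]$. The result is

$$
2[S_{xx},Y_b]=\beta D^+_xB_b-[X_x,D^-_xB_b].
$$

By (4.10), the right side equals $-D^-_bS_{xx}$. Thus

$$
\nabla_bS+[L^-_b-2Y_b,S]=0.
$$

Now $\rho\,\partial_v(L^--2Y)=-3B^{(-2)}$, so $S$ commutes with $B^{(-2)}$. By Lemma 4 it commutes with every $B^{(j)}$, and therefore $DS=0$.

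**Step 2: the curvature obstruction.** Along a geodesic with tangent $x$, denote $D_x$ by a prime and put $R_x=R(\cdot,x)x$. The operator $\beta$ is parallel and commutes with $R_x$.

The symmetric parts of $DB$ and $DW$ are $0$ and $S$, and both are parallel. The Ricci identity and (4.4) then give, for $Z=B$ or $Z=W$,

$$
Z''_b+(R_xZ)_b=[Z_x,\beta B_b]=\beta^2Z_b. \tag{4.13}
$$

For $Z=W$, the last equality uses $[W_x,B_b]=\beta W_b-2S_{xb}$ and $[S,B]=0$.

By (4.11), $W'=\beta(W+2B)$. So $W'$ also solves $Z''+R_xZ=\beta^2Z$. Comparing with the derivative of the equation for $W$, we get $R_x'W=0$. In other words,

$$
W_y=0\qquad\text{for}\quad y=(\nabla_xR)(b,x)x. \tag{4.14}
$$

For such $y$, the component $\Phi_y$ is independent of $u$, and by (4.5) also of $v$.

**Step 3: the connection is polynomial.** Let $\mathcal Y$ be the module of analytic vector fields $y$ for which $\Phi_y$ is a polynomial in $(u,v)$, of degree bounded on $M$. Since $M$ is not locally symmetric, (4.14) shows that $\mathcal Y\ne0$.

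Let $y\in\mathcal Y$ and let $w$ be any analytic vector field. By (4.11),

$$
2\rho^2\,\partial_u\Phi_{\nabla_wy}=w(W_y)+[L^-_w,W_y]-2[B_w,B_y].
$$

By (4.12), Lemma 5 applies to $\Phi_y$ and $\Phi_w$. So each coefficient of the polynomial $\Phi_y$ has a polynomial bracket with $\Phi_w$. By (4.2) and (4.7), it also has a polynomial bracket with $L^-_w$. The right side is thus a polynomial divisible by $\rho^2$. Hence $\partial_u\Phi_{\nabla_wy}$ is a polynomial, and by (4.5) so is $\partial_v\Phi_{\nabla_wy}$.

We conclude that $\nabla_wy\in\mathcal Y$. Where $\mathcal Y$ has maximal rank it spans a nonzero parallel distribution, which must be the whole tangent bundle. By analyticity, on all of $M$,

$$
\Phi=\sum_{n\ge1}P_{n-1}(u,v)\,K_n,
$$

with finitely many $\mathfrak a$-valued one-forms $K_n$ on $M$.

**Step 4: the tower stops.** By (4.7), $A$ is polynomial too, and $A=A_0(\phi)+O(\rho^2)$. All our equations therefore extend to the axis $\rho=0$. There (4.4) says that $A_0$ is flat, so we gauge it away.

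At order $\rho$, the skewness of $DB$ says that the components of each $K_n$ are Killing forms. At order $\rho^2$, (4.11) gives $\nabla_a\partial_u\Phi_b=[\Phi_a,\Phi_b]$ on the axis, where $\partial_uP_k=k\tilde\rho^{\,k-1}$. Thus

$$
(n-1)\nabla_aK_{n,b}=\sum_{i+j=n}[K_{i,a},K_{j,b}].
$$

By Lemma 5 the $n-1$ terms on the right are equal, so

$$
\nabla_aK_{i+j,b}=[K_{i,a},K_{j,b}]\qquad(i,j\ge1). \tag{4.15}
$$

Write $K_1=k_Ae^A$. The case $i=j=1$ and Lemma 1 give $K_2=\xi_rf^r$ and $[e^A,e^B]=t^{AB}_rf^r$.

The case $(i,j)=(1,2)$ represents the derivative of each component of $K_3$ by a tensor in $\mathbb U\otimes\mathbb U_1$. The extra hypothesis of Lemma 1 holds, because

$$
[K_1\wedge dK_2]=[K_1\wedge[K_1\wedge K_1]]=0.
$$

So the components of $K_3$ lie in $\mathbb U_2$. By Proposition 3, $K_3=0$. Uniqueness in Lemma 1 then gives $[e^A,f^r]=0$. For $n\ge4$, equation (4.15) with $j=3$ makes $K_n$ parallel, and hence zero.

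The $t_r$ are linearly independent, since there is no parallel vector field. The $f^r$ are therefore combinations of the $[e^A,e^B]$, and commute among themselves. Finally (4.7) gives $A=\frac12\rho^2K_2$. This is (2.8) with $c=0$.

### 4.4 Nonlinear terms and the conformal factor

We return to (4.1) in general. For $k\ge2$, bidegree $(k,0)$ gives $U_k=\rho^{k/2}\hat U_k$ with $\hat U_k$ independent of $v$. Bidegree $(k,1)$ gives

$$
D^-_a\hat U_k=\tfrac12\rho^{-1/2}\,\partial\hat U_{k+1}/\partial p^a.
$$

One $v$-derivative yields

$$
[\rho^{1/2}Y_a,\hat U_k]=\tfrac14\,\partial\hat U_{k+1}/\partial p^a.
$$

A second yields $[B_a^{(-2)},\hat U_k]=0$. By Lemma 4, $\hat U_k$ commutes with all values of $B$ at the same point of $M$. Hence $U_k=0$ for $k\ge3$, and $D\hat U_2=0$.

The components of $\hat U_2$ span a $D$-parallel subbundle of $M\times\mathfrak a$, which is flat by (4.4). In a parallel frame, the coefficients of $\hat U_2$ are parallel symmetric tensors, and so multiples of $g$. The same reasoning applies to $V$. Thus

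$$
U_2=\rho|p|^2c(u,\phi),\qquad V_2=\rho|q|^2\tilde c(v,\phi).
$$

By (4.7), the connections $A$ at different $(u,v)$ differ by terms that commute with $c$ and $\tilde c$. In a radial gauge on $M$ for one of them, $c$ and $\tilde c$ are therefore independent of $\phi$ and commute with all values of $A$ and $B$. Equation (4.3) gives

$$
D_aB_b+D_bB_a=g_{ab}\,\big(c(u)-\tilde c(v)\big). \tag{4.16}
$$

Bidegree $(2,2)$ gives $[c(u),\tilde c(v)]=0$. Together with (4.16), this shows that all values of $c$ and $\tilde c$ commute. We replace $\mathfrak a$ by the algebra generated by the values of $A,B,c,\tilde c$. The values of $c$ and $\tilde c$ then span a central ideal $\mathfrak c$.

Section 4.3 applies to $\mathfrak a/\mathfrak c$. After lifting the gauge transformation, $A=\frac12\rho^2K_2$ and $\Phi=K_1+\tilde\rho K_2$ modulo $\mathfrak c$. Central terms drop out of brackets, so (4.16) becomes

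$$
\nabla_a\Phi_b+\nabla_b\Phi_a=g_{ab}\,\frac{c-\tilde c}{\rho}-\rho^2\,\Sigma_{ab}(\phi)
$$

for a symmetric tensor $\Sigma$. Applying $\mathcal E$ gives $8\rho\,\Sigma=g\,\mathcal E\big((c-\tilde c)/\rho\big)$. Hence $\Sigma=g\,c_0$ with $c_0$ constant.

Each component of $\Phi$ is now a homothety, and so is Killing by hypothesis. Therefore $c(u)-\tilde c(v)=\rho^3c_0$. Applying $\partial_u\partial_v$ gives $c_0=0$, so $c=\tilde c$ is constant.

The nonlinear part of $\mathcal A$ is thus the closed central form $c\,d\sigma$. The linear part is flat by itself, and section 4.3 applies to it. This proves part 2 of the Theorem.

## 5 Field-theoretic realization of the hidden symmetries

We take $\mathcal A$ in the form (2.8) and insert (2.4) into the linearized equation

$$
\nabla_u\nabla_v\delta\phi+\frac{(\nabla_u+\nabla_v)\delta\phi}{2\rho}+R(\delta\phi,p)q=0. \tag{5.1}
$$

Bidegree $(0,0)$ gives $\mathcal E\Xi=0$. Bidegrees $(2,0)$ and $(0,2)$ say that $\rho^{1/2}c\,\Xi$ is independent of $u$ and $v$. Since $\mathcal E\rho^{-1/2}\neq0$, we get $c\,\Xi=0$. The remaining equations are

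$$
D^-_a\partial_u\Xi=\Phi_a\Xi,\qquad D^+_a\partial_v\Xi=-\Phi_a\Xi,\qquad D^+_aD^-_b\Xi+R(\Xi,a)b=0. \tag{5.2}
$$

Differentiate the first in $v$ and the second in $u$, and use $\mathcal E\Xi=0$. This gives

$$
(\Phi+2\rho\partial_v\Phi)(\Xi+2\rho\partial_u\Xi)=\Phi\,\Xi=(\Phi+2\rho\partial_u\Phi)(\Xi+2\rho\partial_v\Xi).
$$

These are the hypotheses of Lemma 5, with $m=2$ and $\Phi'=\Xi$. Hence $K_1\Xi=h_0+\tilde\rho h_1$ and $K_2\Xi=h_1$, for tensors $h_0,h_1$ independent of $(u,v)$.

The first equation (5.2) becomes $\nabla\partial_u\Xi=h_0+(3u-v)h_1$. Since $\nabla$ is injective on vector fields and $\partial_uP_2=3u-v$, we obtain

$$
\Xi=\Xi_1+P_1\Xi_2+P_2\Xi_3,\qquad\nabla_a\Xi_2=K_{1,a}\Xi_1,\qquad\nabla_a\Xi_3=K_{1,a}\Xi_2=K_{2,a}\Xi_1. \tag{5.3}
$$

The last equation (5.2) is now polynomial in $(u,v)$. On the axis it gives $\nabla_a\nabla_b\Xi_n=R(a,\Xi_n)b$. The symmetric part of $\nabla\Xi_n$ is thus parallel. So the entries of $\Xi_n$ are homotheties, and hence Killing fields.

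At order $\rho$ the same equation gives $\Phi_a\nabla_b\Xi=\nabla_a(\Phi_b\Xi)$ on the axis. Its first two coefficients in $\tilde\rho$ are

$$
K_{1,a}\nabla_b\Xi_1=\nabla_a\nabla_b\Xi_2,\qquad K_{1,a}\nabla_b\Xi_2+K_{2,a}\nabla_b\Xi_1=2\nabla_a\nabla_b\Xi_3.
$$

Their totally skew parts are

$$
K_1\wedge d\Xi_1=0,\qquad K_1\wedge d\Xi_2+K_2\wedge d\Xi_1=0.
$$

Put $\omega=K_1\wedge K_1\wedge\Xi_1$. By (5.3), $K_1\wedge d\Xi_2=\omega$. From $d^2\Xi_3=0$ and $dK_2=2K_1\wedge K_1$ we get $K_2\wedge d\Xi_1=2\omega$. Hence $\omega=0$.

Lemma 1 therefore applies to both $K_1\Xi_1$ and $K_1\Xi_2$. Entry by entry,

$$
e^A\Xi_1=t^{AB}(\Xi_2)\,k_B,\qquad e^A\Xi_2=t^{AB}(\Xi_3)\,k_B.
$$

The entries of $\Xi_2$ lie in $\mathbb U_1$, so those of $\Xi_3$ lie in $\mathbb U_2=0$. It follows that $e^A\Xi_2=0$ and $e^Be^A\Xi_1=0$. In particular the $f^r$ annihilate $\Xi_1$ and $\Xi_2$.

Thus $\xi=\Psi\Xi_2$ is a constant element of $\mathbb U_1$. The $\mathbb U$-valued function $\Psi\Xi_1$ has differential $t^{AB}(\xi)J_Ak_B$. This is (2.9).

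Conversely, for a Killing field $k$ and a function $f$ of $(u,v)$, the left side of (5.1) evaluated on $fk$ is

$$
\frac{\mathcal Ef}{2\rho}\,k+\partial_vf\,\nabla_pk+\partial_uf\,\nabla_qk.
$$

Also $\mathcal E\chi_A/2\rho=\langle k_A,p-q\rangle+\rho\langle\nabla_qk_A,p\rangle$. The term $\tilde\rho\,\xi$ in (2.9) contributes $\nabla_{q-p}\xi$. The last term contributes $\nabla_{p-q}\xi$, plus $\rho$ times a cyclic sum of the tensor $s$ of Lemma 1, which vanishes. So (2.9) is a symmetry, and the Theorem is proved. ∎

## 6 Systematics of the affine extension

### 6.1 The gravitational factor and the Matzner–Misner generator

Every metric (2.1) has the Killing fields

$$
k_+=\partial_\zeta,\qquad k_\alpha=\partial_\alpha-(\Omega\varpi)_\alpha\partial_\zeta,\qquad k_0=\Delta\partial_\Delta+\zeta\partial_\zeta+\tfrac12\varpi^\alpha\partial_\alpha.
$$

As one-forms they are

$$
k_+=\frac\theta{\Delta^2},\qquad k_\alpha=\frac2\Delta(\mathcal Hd\varpi)_\alpha-2(\Omega\varpi)_\alpha k_+,\qquad k_0=\frac{d\Delta+\varpi^T\mathcal Hd\varpi}\Delta+\zeta k_+.
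$$

Using $\mathcal H\Omega\mathcal H=\Omega$ and $\Omega^2=-1$, we find

$$
dk_+=-2\frac{d\Delta}\Delta\wedge k_++\frac{\Omega_{\alpha\beta}\,d\varpi^\alpha\wedge d\varpi^\beta}{\Delta^2}=2k_+\wedge k_0+\tfrac14\Omega_{\alpha\beta}\,k_\alpha\wedge k_\beta. \tag{6.1}
$$

So $k_+\in\mathbb U_1$ for every theory. The second level of the tower is always present, and the bound in the Theorem is sharp. The corresponding symmetry is

$$
\delta\phi=(\tilde\rho-\chi_0)\,k_++\chi_+k_0+\tfrac14\Omega_{\alpha\beta}\,\chi_\alpha k_\beta. \tag{6.2}
$$

Up to normalization, $\chi_+$ is the Matzner–Misner field $\tilde B$ of [8], and $\delta\Delta=\chi_+\Delta$. Equation (6.2) is the Matzner–Misner lowering generator written in Ehlers variables.

We next check the hypotheses of the Theorem. For the unit geodesic field $x=\Delta\partial_\Delta$, the form of (2.1) shows that $R(\cdot,x)x$ has eigenvalues $0$, $-\frac14$ and $-1$. The last is simple, with eigenvector $k_+$. So $k_+$ is tangent to a single non-flat irreducible de Rham factor, which we call $M_{\rm grav}$. The image of $\nabla k_+$ is tangent to it as well. By (6.1), this image is spanned by $\partial_\Delta$, $\partial_\zeta$ and all the $\partial_\alpha$.

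Since $[k_+,k_0]=k_+$ and $[k_\alpha,k_\beta]=2\Omega_{\alpha\beta}k_+$, the divergence of (2.5) gives

$$
\mathrm{Ric}(k_+)=-\tfrac12\,t^{AB}(k_+)\,[k_A,k_B]=-\left(1+\tfrac n2\right)k_+.
$$

A proper homothety would rescale this nonzero constant eigenvalue continuously, which is impossible. The Theorem and the classical construction [5,6,7] now give the following.

**Corollary.** *For every theory of section 2, the sector $M_{\rm grav}$, which contains gravity and all the vectors, has an affine extension in $D=2$ if and only if it is locally symmetric. Otherwise its linear systems and internal symmetries are (2.8) and (2.9).*

### 6.2 The various theories

**N ≥ 3.** The targets are symmetric, and the affine extensions are those listed in [8].

**N = 2.** With at least one vector multiplet, the vector sector gives the c-map space $\mathcal Q$. It is quaternionic Kähler of negative scalar curvature and dimension at least eight [17], and hence irreducible [18]. So $M_{\rm grav}=\mathcal Q$.

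The fixed locus of the isometry $\varpi\to-\varpi$ is the product of the special Kähler manifold $\mathcal{SK}$ with a hyperbolic plane. It is totally geodesic, so $\mathcal Q$ can be symmetric only if $\mathcal{SK}$ is. The converse is known [17].

Therefore **$\mathcal Q^\wedge$ exists if and only if $\mathcal{SK}$ is symmetric**. By [21], this leaves the minimal couplings, the $t^3$ model, the series $\frac{SU(1,1)}{U(1)}\times\frac{SO(2,m)}{SO(2)\times SO(m)}$ and the four magic models. The hypermultiplet manifold is irreducible and Einstein with nonzero scalar curvature, so the same alternative holds for it.

In particular there is no affine extension for a non-symmetric Calabi–Yau moduli space, or for the homogeneous non-symmetric spaces of [22]. When the Tits–Satake projection [23] of one of the latter is symmetric, the projected theory has an affine extension and its parent has none.

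**Theories with only the manifest isometries.** Suppose that (2.1) is irreducible and that $\mathbb U$ is spanned by $k_+$, the $k_\alpha$, $k_0$ and a duality algebra $\mathbb U_{D=4}$ acting faithfully on $\varpi$. Then $\mathbb U$ is not semisimple, so the target is not symmetric. We show that $\mathbb U_1=\mathbb Rk_+$.

The action of $k_0$ grades $\mathbb U$ and its ideal $\mathbb U_1$, with $k_+$ in degree two, the $k_\alpha$ in degree one and the rest in degree zero. The map $t$ preserves degree. By linearity, (3.2) holds with $\langle\cdot,y\rangle$ replaced by any functional $\mu\in\mathbb U^*$. Take $\mu(k_+)=1$ and $\mu=0$ in lower degrees.

By (6.1), $\tau_\mu k_+=k_0$. For $\xi\in\mathbb U_1$ of degree zero or one, $\tau_\mu\xi=0$. Since $\mathbb U_1$ is abelian,

$$
0=\tau_\mu[k_+,\xi]=[k_0,\xi].
$$

So $\mathbb U_1$ has no element of degree one. An element of degree zero then commutes with $k_+$ and with all $k_\alpha$, and vanishes by faithfulness. Thus **(6.2) is the only non-local internal symmetry**.

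**Einstein–Maxwell–dilaton theory.** For dilaton coupling $\alpha^2\ne0,3$, the target has only the five manifest isometries [10]. The computation of [10] is for the timelike reduction, which has the same complexification. The target is irreducible, since a splitting would make the dilaton direction parallel and force $\alpha=0$.

The theory thus has exactly six internal symmetries, and all its linear systems are nilpotent. This proves the loss of integrability inferred in [10], for every linear system of the class in section 2.1.

## 7 Conclusions

The coexistence of the Ehlers and Matzner–Misner reductions is universal, and it is expressed by the identity (6.1). It always gives a second-level potential and a non-local symmetry. A third level forces the irreducible target to be symmetric, and then all levels exist. There is no intermediate case. The pattern described in [8] therefore extends to the symmetric $N=2$ theories and to no other $N=2$ theory.

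The classification concerns the bosonic equations and the linear systems of section 2.1. It does not cover connections that involve higher derivatives, that are singular at vanishing derivatives, or that are intrinsically infinite dimensional. It also leaves room for integrable truncations to totally geodesic symmetric submanifolds.

Two questions follow naturally. The first is to compute $\mathbb U_1$ for the homogeneous non-symmetric quaternionic spaces, which by (2.9) would list all their non-local internal symmetries. The second is whether a similar rigidity governs the hyperbolic extension expected in $D=1$.
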